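\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\vx}{{\mathbf{x}}}
\newcommand{\vn}{{\mathbf{n}}}
\newcommand{\va}{{\mathbf{a}}}

\begin{document}

\title[A Short Proof of the Bell--Chen Theorem]{D-finite Power Series with Finitely Many Distinct Coefficients: A Short Proof of Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bell and Chen that, in characteristic zero, a D-finite power series in several variables with only finitely many distinct coefficients is rational. The proof rests on the fact that finitely many nonzero polynomials have finitely many roots.
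\end{abstract}

\maketitle

\section{Introduction}\label{SECT:intro}

The question of what the Taylor coefficients of a function reveal about its singularities goes back to Hadamard~\cite{Hadamard1892}. It has a particularly clean answer when the coefficients take only finitely many values. Fatou~\cite{Fatou1906} took up this case in 1906, and the work that followed culminated in a dichotomy due to Szeg\H{o}~\cite{Szego1922}.

\begin{theorem}[Szeg\H{o}, 1922]
A series in $\bC[[x]]$ with only finitely many distinct coefficients is rational or has the unit circle as a natural boundary.
\end{theorem}

A solution of a linear differential equation with polynomial coefficients is called \emph{D-finite}. Such a function has finitely many singularities, which rules out the second alternative. This leads to the following result of van der Poorten and Shparlinski~\cite{Poorten1996}.

\begin{theorem}[van der Poorten and Shparlinski, 1996]\label{THM:ps}
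A D-finite series in $\bQ[[x]]$ with only finitely many distinct coefficients is rational.
\end{theorem}

Bell and Chen~\cite{BellChen2017} extended Theorem~\ref{THM:ps} to any number of variables (see Definition~\ref{DEF:dfinite}) and to any field of characteristic zero. The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}[Bell and Chen, 2017]\label{THM:main}
Let $d\geq 1$ and let
\[
F=\sum_{(n_1,\ldots,n_d)\in\bN^d} f(n_1,\ldots,n_d)\,x_1^{n_1}\cdots x_d^{n_d}
\]
be a D-finite power series over a field $K$ of characteristic zero. If the values of $f$ lie in a finite set $\Delta\subseteq K$, then $F$ is rational.
\end{theorem}

The proof in~\cite{BellChen2017} is an induction on $d$. It uses Roquette's theorem on the units of finitely generated domains, primary decomposition, a lemma on syndetic sets, and the closure of D-finite series under Hadamard products and specialization. In 2020, Bell, Nguyen, and Zannier~\cite{BNZ2020} proved rationality for D-finite series with algebraic coefficients of slowly growing Weil height. They recovered Theorem~\ref{THM:main} from an effective form of this result by a specialization argument. The theorem also follows from the work of Bell and Smertnig~\cite{BellSmertnig2023}, which relies on unit equations and extends a univariate theorem of B\'ezivin~\cite{Bezivin1986}. For algebraic coefficients it follows as well from the P\'olya--Carlson type theorem of Bell, Chen, Nguyen, and Zannier~\cite{BCNZ2024}. These later papers also determine the shape of the denominator of $F$, a question that we do not pursue.

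Our proof is closest to that of Bell, Nguyen, and Zannier, and the plan of multiplying $F$ by the leading coefficients of its differential equations is theirs. What we contribute is a finiteness argument that replaces both the height estimates and the specialization. It works directly over $K$, needs no induction on $d$, and quotes no result from number theory, commutative algebra, analysis, or the theory of D-finite series.

In Section~\ref{SECT:dfinite} we fix notation and recall the definition of D-finiteness. Section~\ref{SECT:proof} contains the proof of Theorem~\ref{THM:main}. Section~\ref{SECT:few}, which is not needed for that proof, applies the same idea to series whose number of distinct coefficients grows slowly.

\section{D-finite power series}\label{SECT:dfinite}

We write $\bN=\{0,1,2,\ldots\}$, and $K$ always denotes a field of characteristic zero. For $\vx=(x_1,\ldots,x_d)$ and $\vn=(n_1,\ldots,n_d)\in\bN^d$ we put $\vx^{\vn}=x_1^{n_1}\cdots x_d^{n_d}$. The coefficient function $f$ of a series $F=\sum f(\vn)\vx^{\vn}\in K[[\vx]]$ is extended by zero from $\bN^d$ to $\bZ^d$. We say that $F$ has \emph{bounded degree in $x_i$} if there is an $M$ such that $f(\vn)=0$ whenever $n_i>M$. This property is clearly preserved when $F$ is multiplied by a polynomial.

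Let $D_i=\partial/\partial x_i$ and $\theta_i=x_iD_i$, so that $\theta_i\vx^{\vn}=n_i\vx^{\vn}$. The following notion is due to Stanley~\cite{Stanley1980} for $d=1$ and to Lipshitz in general.

\begin{definition}[\cite{Lipshitz1989}]\label{DEF:dfinite}
A series $F\in K[[\vx]]$ is \emph{D-finite} if, inside the fraction field of $K[[\vx]]$, the $K(\vx)$-span of $F$ and its partial derivatives of all orders has finite dimension.
\end{definition}

If $F$ is D-finite, then for each $i$ the series $F,D_iF,D_i^2F,\ldots$ are linearly dependent over $K(\vx)$. Clearing denominators gives $\sum_{j=0}^r q_jD_i^jF=0$ with $q_j\in K[\vx]$ and $q_r\neq0$. We multiply by $x_i^r$ and use $x_i^jD_i^j=\theta_i(\theta_i-1)\cdots(\theta_i-j+1)$ to put this equation in the form
\begin{equation}\label{EQ:ode}
\sum_{j=0}^{r}p_j\,\theta_i^{\,j}F=0,\qquad p_0,\ldots,p_r\in K[\vx],\quad p_r=q_r\neq0.
\end{equation}
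The existence of one such equation for each $i$ is all that the next section uses.

\section{Proof of the main theorem}\label{SECT:proof}

Equation~\eqref{EQ:ode} gives a recurrence for $f$ whose coefficients are polynomials in $n_i$. Bell and Chen study the constant term of this recurrence. They observe that it takes finitely many values, and ask which integers $n_i$ can divide these values. Bell, Nguyen, and Zannier~\cite[Section~3.1]{BNZ2020} study the leading term, and force it to vanish by comparing heights. We instead regard the whole recurrence as a polynomial having $n_i$ as a root, and notice that only finitely many polynomials arise.

\begin{lemma}\label{LEM:key}
If $F=\sum f(\vn)\vx^{\vn}\in K[[\vx]]$ has coefficients in a finite set $\Delta$ and satisfies~\eqref{EQ:ode}, then $p_rF$ has bounded degree in $x_i$.
\end{lemma}

\begin{proof}
Choose a finite set $A\subseteq\bN^d$ such that $p_j=\sum_{\va\in A}c_{j,\va}\vx^{\va}$ for all $j$. For $\vn\in\bN^d$, define
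\[
R_{\vn}(t)=\sum_{j=0}^{r}\sum_{\va\in A}c_{j,\va}\,f(\vn-\va)\,(t-a_i)^j\in K[t].
\]
The coefficient of $\vx^{\vn}$ in $\vx^{\va}\theta_i^{\,j}F$ is $f(\vn-\va)(n_i-a_i)^j$, so~\eqref{EQ:ode} says that
\[
R_{\vn}(n_i)=0\qquad\text{for all }\vn\in\bN^d.
\]

The polynomial $R_{\vn}$ is determined by the tuple $(f(\vn-\va))_{\va\in A}$, which lies in the finite set $(\Delta\cup\{0\})^A$. Hence there are only finitely many distinct polynomials $R_{\vn}$, and the nonzero ones have finitely many roots in all. As $K$ has characteristic zero, there is an $M$ such that no integer greater than $M$ is among these roots.

Thus $R_{\vn}$ is the zero polynomial whenever $n_i>M$. In particular, its coefficient of $t^r$ then vanishes. That coefficient is $\sum_{\va\in A}c_{r,\va}f(\vn-\va)$, which is the coefficient of $\vx^{\vn}$ in $p_rF$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{THM:main}}]
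For each $i\in\{1,\ldots,d\}$, choose an equation~\eqref{EQ:ode} and let $Q_i\neq0$ be its leading coefficient $p_r$. Put $Q=Q_1\cdots Q_d\neq0$. By Lemma~\ref{LEM:key}, $Q_iF$ has bounded degree in $x_i$, and hence so does its polynomial multiple $QF$. Since this holds for every $i$, the series $QF$ is a polynomial. Therefore $F$ is rational.
\end{proof}

\section{Power series with few distinct coefficients}\label{SECT:few}

The proof of Lemma~\ref{LEM:key} only counts polynomials, so it still gives information when the set of coefficients is infinite. Write $|\vn|=n_1+\cdots+n_d$, and let $v(N)$ be the number of distinct values $f(\vn)$ with $\vn\in\bN^d$ and $|\vn|\leq N$. We combine the count with a total-degree version of the syndeticity lemma of Bell and Chen~\cite[Section~2]{BellChen2017}, whose argument is adapted in the second half of the proof below.

\begin{theorem}\label{THM:few}
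If $F\in K[[\vx]]$ is D-finite and $v(N)=N^{o(1)}$ as $N\to\infty$, then $F$ is rational.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{SECT:proof} and put $G=QF$. Fix $i$. There are at most $(v(N)+1)^{|A|}$ polynomials $R_{\vn}$ with $|\vn|\leq N$, and each nonzero one has at most $r$ roots. If $\vx^{\vn}$ occurs in $Q_iF$, then $R_{\vn}\neq0$ and $R_{\vn}(n_i)=0$. So $x_i$ occurs with at most $N^{o(1)}$ different exponents among the terms of $Q_iF$ of total degree at most $N$. Multiplication by a fixed polynomial changes this bound only by a constant factor, so the same holds for $G$. Since $i$ was arbitrary, $G$ has at most $N^{o(1)}$ terms of total degree at most $N$.

It remains to deduce that $G$ is a polynomial. The span in Definition~\ref{DEF:dfinite} contains $G$ and is stable under $E=\theta_1+\cdots+\theta_d$. Hence $\sum_j u_jE^jG=0$ for some $u_j\in K[\vx]$, not all zero. Write
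\[
\sum_j u_j(\vx)\,t^j=\sum_{k=0}^{b}B_k(\vx,t),
\]
where $B_k$ is homogeneous of degree $k$ in $\vx$ and $B_b\neq0$. Let $G_m$ be the homogeneous part of $G$ of degree $m$, so that $EG_m=mG_m$. The part of degree $m+b$ of our equation is
\[
\sum_{k=0}^{b}B_k(\vx,m+b-k)\,G_{m+b-k}=0.
\]
For all large $m$ we have $B_b(\vx,m)\neq0$, and then $G_m\neq0$ forces $G_{\ell}\neq0$ for some $\ell$ with $m<\ell\leq m+b$. If $G$ were not a polynomial, we would thus have $b\geq1$, and $G$ would have at least $N/b-O(1)$ terms of total degree at most $N$. This contradicts the bound above.
\end{proof}

\begin{example}
Suppose that $F$ is D-finite with coefficients in a number field $L$, and that the logarithmic Weil height of $f(\vn)$ is $o(\log|\vn|)$. Let $e=[L:\bQ]$. An element of $L$ of height at most $h$ is a root of a nonzero integer polynomial of degree at most $e$ whose coefficients are bounded in absolute value by $2^e\exp(eh)$. There are only $\exp(O(h+1))$ such elements, so $v(N)=N^{o(1)}$. Theorem~\ref{THM:few} therefore gives the rationality statement of Bell, Nguyen, and Zannier~\cite[Theorem~1.3(a)]{BNZ2020} for such series.
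\end{example}

Finally, neither Theorem~\ref{THM:main} nor Theorem~\ref{THM:few} holds in positive characteristic.

\begin{example}
Over $\bF_p$, the series $F=\sum_{k\geq1}x^{p^k}$ has coefficients in $\{0,1\}$ and derivative zero. It is not rational, since it is not a polynomial and has arbitrarily long gaps. For the equation $\theta F=0$, the polynomials in Lemma~\ref{LEM:key} are $0$ and $t$, and the argument fails because infinitely many integers are roots of $t$ in $\bF_p$.
\end{example}

\end{document}
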